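\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ric}{\mathrm{Ric}_M}
\newcommand{\Hc}{H_{\mathrm{cyl}}}
\DeclareMathOperator{\dv}{div}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{A short existence proof for Killing graphs\\
with prescribed mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Dajczer--Hinojosa--de Lira existence
theorem for Killing graphs with prescribed mean curvature. A single
comparison lemma on the graph yields both the height and the boundary
gradient estimates. The mean curvature is taken to be Lipschitz, as the
original proof requires, and an example shows that H\"older continuity
is not enough.
\end{abstract}

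{\small\noindent{\bf Keywords:} Killing graphs, Dirichlet problem,
maximum principle.\\
{\bf MSC 2020:} 53C42, 53A10, 35J93.}

\section{Introduction}

Serrin \cite{Se} solved the Dirichlet problem for Euclidean graphs of
prescribed mean curvature over domains with sufficiently mean convex
boundary. For constant mean curvature, his theorem was carried over to
Riemannian products by Spruck \cite{Sp} and to warped products by
Dajczer and Ripoll \cite{DR}. Dajczer, Hinojosa and de Lira \cite{DHL}
then allowed variable mean curvature for graphs along a Killing field.
The purpose of this note is to simplify the proof of their main result.

The setting is the following. A Riemannian manifold $M^{n+1}$ carries a
nowhere vanishing Killing field $Y$ with complete orbits and integrable
orthogonal distribution. We fix a leaf $\Pp$ of that distribution and
write $\Psi\colon\R\times\Pp\to M$ for the flow of $Y$. Let
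$\Omega\subset\Pp$ be a bounded (that is, relatively compact) domain
with boundary $\Gamma$. The \emph{Killing graph} of
$u\colon\bar\Omega\to\R$ and the \emph{Killing cylinder} over $\Gamma$
are
\[
\Sigma=\{\Psi(u(p),p):p\in\bar\Omega\}
\qquad\text{and}\qquad K=\Psi(\R\times\Gamma).
\]
We orient $\Sigma$ by the unit normal $N$ with $\<N,Y\>>0$, and $\Hc$
stands for the mean curvature of $K$ with respect to its inward normal.
Throughout, $0<\alpha<1$.

\begin{theorem}[{\cite[Theorem 1]{DHL}}]\label{main}
Assume that $\Gamma$ is of class $C^{2,\alpha}$ and that
\[
h:=\inf_\Gamma\Hc\ge0,\qquad \Ric\ge-nh^2.
\]
For every Lipschitz function $H$ on $\bar\Omega$ with $|H|\le h$ and
every $\phi\in C^{2,\alpha}(\Gamma)$, exactly one
$u\in C^{2,\alpha}(\bar\Omega)$ has boundary values $\phi$ and a
Killing graph of mean curvature $H$.
\end{theorem}

The statement in \cite{DHL} asks only for $H\in C^\alpha(\Omega)$.
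However, the constants in the gradient estimate of
\cite[Section 5]{DHL} contain the first derivatives of $H$, so the
argument there applies to functions with bounded gradient.
Theorem~\ref{main} covers all of these. The restriction cannot be
avoided, because the statement is false for H\"older continuous $H$.

\begin{theorem}\label{sharp}
Let $M=\R^3$ and let $Y$ be a unit translation field. For every
$\alpha\in(0,1)$ there are a round disk $\Omega$, a function
$H\in C^\alpha(\bar\Omega)$ with $\sup|H|<\Hc$ and a function
$\phi\in C^\infty(\Gamma)$ such that no
$u\in C^2(\Omega)\cap C^0(\bar\Omega)$ with $u|_\Gamma=\phi$ has a
graph of mean curvature $H$.
\end{theorem}

The substance of Theorem~\ref{main} is an a priori $C^1$ bound, which
\cite{DHL} obtains from three separate arguments. The height estimate
needs a first barrier, the Riccati equation for the cylinders parallel
to $K$, a regularity theorem of Li and Nirenberg \cite{LN} for the
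distance function, and a proof that contact points avoid the cut locus.
The boundary gradient estimate needs a second, logarithmic barrier in a
collar of $\Gamma$ and an asymptotic expansion of the mean curvature
operator on it. The interior estimate is a third order computation in
coordinates. Later work \cite{DL,DLR,CHHL,Al} extends the result in
several directions within this scheme, and \cite{DL} shortens the third
step by the method of Korevaar \cite{Ko}.

Here all the estimates are made with the Laplacian of the graph itself.
Let $\Theta=\<N,Y\>$, let $s$ be the flow parameter and let $d$ be the
distance to $K$. Lemma~\ref{key} says that a function $w$ on $\Sigma$
satisfies $w\le Cd$ as soon as
\[
w|_{\partial\Sigma}\le0,\qquad \Delta w\ge-a\Theta,\qquad
|\nabla w|^2+\Theta^2\ge1/a
\]
for some constant $a>0$. The choice $w=\pm s-\sup|\phi|$ gives the
height estimate, and the choice $w=e^{\pm\nu(s-\phi)}-1$ gives the
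boundary gradient estimate. The one-line inequality that justifies the
second choice also gives the interior estimate. Thus the second
barrier, the collar, the Riccati equation, the theorem in \cite{LN} and
the discussion of the cut locus all disappear, and no test function is
ever substituted into the quasilinear operator. The borderline cases
$|H|=h$ and $h=0$ need no extra care.

Several ingredients are known. Lemma~\ref{distance} combines Calabi's
support functions \cite{Ca} with a second variation argument in the
manner of Frankel \cite{Fr}. It contains a case of Kasue's Laplacian
comparison theorem \cite{Ka}, and inequalities of its kind underlie the
barrier principles in \cite{JT} and \cite{GLMM}. The auxiliary function
$\psi$ in Lemma~\ref{key} is the classical one, used for the height in
\cite{DHL}. Section~5 is a global form of Korevaar's argument
\cite{Ko}; see also \cite{Sp,DL}. The contribution of this note is the
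reduction of the first two estimates to Lemma~\ref{key}, with
Korevaar's exponential weight taking over the role of the boundary
barrier, together with the example in Theorem~\ref{sharp}.

Section~2 collects the geometric inequalities. The three estimates
occupy Sections~3, 4 and~5, and Theorem~\ref{main} is deduced in
Section~6. Theorem~\ref{sharp} is proved in an appendix, on which
nothing else depends.

\section{Killing graphs}

Pulling back the metric by $\Psi$, we may suppose that $M=\R\times\Pp$
with metric $\varrho^2\dd s^2+g_\Pp$, where $Y=\partial_s$ and
$\varrho=|Y|$ is a function on $\Pp$. The leaves $\{s\}\times\Pp$ are
totally geodesic. Multiplying $Y$ by a positive constant only rescales
$u$ and $\phi$, so we also suppose that $\varrho\le1$ on $\bar\Omega$.
We extend $\phi$ to a function in $C^{2,\alpha}(\bar\Omega)$ and regard
functions on $\bar\Omega$ as functions on $\R\times\bar\Omega$ that do
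not depend on $s$.

We write $D$ for the gradient in $\Pp$. The symbols
$\bar\nabla,\bar\Delta$ refer to $M$, and $\nabla,\Delta$ refer to the
graph $\Sigma=\{s=u\}$. Since $\bar\nabla s=\varrho^{-2}Y$, we have
\[
N=\frac{\varrho^{-2}Y-Du}{W},\qquad W=\sqrt{\varrho^{-2}+|Du|^2},
\qquad \Theta=\<N,Y\>=\frac1W\in(0,1].
\]
The mean curvature is given by $nH=-\dv_\Sigma N$. Hence an ambient
function $F$ satisfies, along $\Sigma$,
\begin{align}
\Delta F&=\dv_\Sigma\bar\nabla F+nH\,N(F)
=\bar\Delta F-\bar\nabla^2F(N,N)+nH\,N(F),\label{lap}\\
Y(F)&=\<Y,\nabla F\>+\Theta\,N(F).\label{split}
\end{align}

Until the end of Section~5 we assume the hypotheses of
Theorem~\ref{main}, with $H$ smooth, and $\Sigma$ is the graph of a
solution $u\in C^\infty(\Omega)\cap C^2(\bar\Omega)$. The constants
$C,C_1,C_2$ depend only on $M$, $Y$, $\Omega$ and on upper bounds for
$|\phi|_{C^2}$ and $\sup|DH|$. The value of $C$ may change from line to
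line.

\subsection{Killing cylinder}

Let $d=\mathrm{dist}(\,\cdot\,,\Gamma)$ on $\bar\Omega$ and let
$d_0=\max d$. The projection onto $\Pp$ does not increase lengths, so
$d$ is also the distance to $K$. We never differentiate $d$. We use
instead the length of an explicit family of curves.

\begin{lemma}\label{distance}
There is a constant $C_1$ such that, near any interior point $q$ of
$\Sigma$, there is a $C^2$ function $\delta\ge d$ which satisfies at
$q$
\[
\delta=d,\qquad |\nabla\delta|\ge\Theta,\qquad
\Delta\delta\le C_1|\nabla\delta|^2.
\]
\end{lemma}

\begin{proof}
Put $\ell=d(q)$. In the leaf through $q$, take a shortest unit speed
geodesic $\gamma\colon[0,\ell]\to\R\times\bar\Omega$ from $K$ to $q$.
Its velocity $T$ is orthogonal to $Y$, and $T(0)$ is the inward normal
of $K$. Near $\gamma(0)$, the cylinder consists of the points
$\exp_{\gamma(0)}(Z+k(Z)T(0))$ with $Z\perp T(0)$, where $k$ is a $C^2$
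function with $k(0)=0$ and $\dd k(0)=0$.

Write $X\in T_qM$ as $X=X^\perp+bT(\ell)$ with $X^\perp\perp T(\ell)$,
and extend $X^\perp$ along $\gamma$ by parallel transport. For small
$X$ set
\begin{align*}
V(t)&=e^{h(\ell-t)}X^\perp+(t/\ell)\,b\,T,\\
c_X(t)&=\exp_{\gamma(t)}\big(V(t)+(1-t/\ell)\,k(V(0))\,T\big).
\end{align*}
The curve $c_X$ joins $K$ to $\exp_qX$. Define $\delta(\exp_qX)$ to be
its length. Then $\delta$ is $C^2$, $\delta\ge d$ and
$\delta(q)=d(q)$. The variation $\tau\mapsto c_{\tau X}$ of $\gamma$
has variation field $V$, and its end point moves along a geodesic. The
first and second variation formulas for length therefore give, at $q$,
$\bar\nabla\delta=T$ and
\begin{align*}
\bar\nabla^2\delta(X,X)={}&-e^{2h\ell}\,\mathrm{II}(X^\perp,X^\perp)\\
&+\int_0^\ell e^{2h(\ell-t)}
\big(h^2|X^\perp|^2-\<\bar R(X^\perp,T)T,X^\perp\>\big)\,\dd t.
\end{align*}
Here $\mathrm{II}$ is the second fundamental form of $K$ at
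$\gamma(0)$, whose trace is $n\Hc\ge nh$, and $\bar R$ is the curvature
tensor of $M$. Both tensors are invariant under the flow, hence bounded
over $\bar\Omega$. As $\ell\le d_0$, we get
$|\bar\nabla^2\delta(X,X)|\le C_1|X^\perp|^2$. Taking the trace and
using $\Ric\ge-nh^2$, we also get
\[
\bar\Delta\delta\le-nh\,e^{2h\ell}
+2nh^2\int_0^\ell e^{2h(\ell-t)}\,\dd t=-nh.
\]
Now $|\nabla\delta|^2=1-\<N,T\>^2=|N^\perp|^2$. It follows that
$\Theta=\<N^\perp,Y\>\le|\nabla\delta|$, and \eqref{lap} yields
\[
\Delta\delta\le-nh+C_1|N^\perp|^2+n|H|\le C_1|\nabla\delta|^2.\qedhere
\]
\end{proof}

\subsection{The mean curvature equation}

The formula for $N$ defines a unit field on $\R\times\bar\Omega$, so
that $nH=-\dv_MN$. The volume element of $M$ is
$\varrho\,\dd s\,\dd\mathrm{vol}_\Pp$, and thus our Dirichlet problem
reads
\begin{equation}\label{Dir}
\mathcal Q[u]:=\frac1\varrho\dv_\Pp\Big(\frac{\varrho\,Du}{W}\Big)=nH,
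\qquad u|_\Gamma=\phi.
\end{equation}
This form of the equation will not be needed before Section~6. For the
estimates we use \eqref{lap} and the classical identity
\begin{equation}\label{jacobi}
\Delta\Theta=-\big(|A|^2+\Ric(N,N)\big)\Theta-n\<Y,\nabla H\>,
\end{equation}
where $A$ is the shape operator. It holds for the normal component
$\Theta$ of any Killing field $Y$ along any oriented hypersurface
\cite{FR}, and expresses the fact that the flow of $Y$ preserves mean
curvature.

\begin{lemma}\label{basic}
Let $v=s-\phi$. There is a constant $C_2>0$ such that, in the interior
of $\Sigma$,
\begin{itemize}
\item[\rm(i)] $|\Delta s|\le C_2\Theta$ and
$|\nabla s|^2+\Theta^2\ge1/C_2$;
\item[\rm(ii)] $|\Delta v|\le C_2$ and
$|\nabla v|^2+\Theta^2\ge1/C_2$;
\item[\rm(iii)] $\Delta\Theta\le C_2\Theta$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $F$ be $s$ or $v$. Then $Y(F)=1$, and the ambient gradient and
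Hessian of $F$ are bounded because they are invariant under the flow.
So $\Delta F$ is bounded by \eqref{lap}, while \eqref{split} and the
Cauchy--Schwarz inequality give $1\le C(|\nabla F|^2+\Theta^2)$.

If instead $Y(F)=0$, then \eqref{split} says that
$\<Y,\nabla F\>=-\Theta N(F)$. We apply this to $\varrho^{-2}$ and to
$H$. Since $\dv_\Sigma Y=0$ by the Killing equation, \eqref{lap} and
\eqref{jacobi} give
\begin{align*}
\Delta s&=\dv_\Sigma(\varrho^{-2}Y)+nH\varrho^{-2}\Theta
=\big(nH\varrho^{-2}-N(\varrho^{-2})\big)\Theta,\\
\Delta\Theta&\le\big(nh^2+nN(H)\big)\Theta.
\end{align*}
In both lines the coefficient of $\Theta$ is bounded.
\end{proof}

\section{Height estimates}

The next lemma is the only barrier argument in the proof.

\begin{lemma}\label{key}
Let $w$ be a $C^2$ function on $\Sigma$ with $w\le0$ on
$\partial\Sigma$. Suppose that, for some constant $a>0$,
\[
\Delta w\ge-a\Theta\qquad\text{and}\qquad
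|\nabla w|^2+\Theta^2\ge1/a
\]
in the interior of $\Sigma$. Then $w\le e^{\lambda d_0}\,d$, where
$\lambda=C_1+2a^{3/2}$.
\end{lemma}

\begin{proof}
The increasing function
$\psi(t)=\lambda^{-1}e^{\lambda d_0}(1-e^{-\lambda t})$ satisfies
$\psi(0)=0$, $\psi''=-\lambda\psi'$ and
$1\le\psi'\le e^{\lambda d_0}$ on $[0,d_0]$. It is enough to show that
$w\le\psi(d)$.

If this fails, then $w-\psi(d)$ attains its maximum at an interior
point $q$. Let $\delta$ be given by Lemma~\ref{distance}. Since
$\delta\ge d$ with equality at $q$, the function $w-\psi(\delta)$ has a
local maximum at $q$. At that point $\nabla w=\psi'\nabla\delta$. Hence
$|\nabla w|\ge|\nabla\delta|\ge\Theta$, and so $|\nabla w|^2\ge1/(2a)$.
Consequently,
\[
\Delta w\le\psi'\big(\Delta\delta-\lambda|\nabla\delta|^2\big)
\le-2a^{3/2}\,|\nabla w|\,|\nabla\delta|\le-\sqrt2\,a\,\Theta.
\]
As $\Theta>0$, this contradicts $\Delta w\ge-a\Theta$.
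\end{proof}

By Lemma~\ref{basic}(i), the functions $w=\pm s-\sup_\Gamma|\phi|$
satisfy these hypotheses with $a=C_2$. Since $s=u$ on $\Sigma$, we
obtain
\begin{equation}\label{height}
\sup_\Omega|u|\le C.
\end{equation}

\section{Boundary gradient estimates}

Fix $\nu>0$ with $\nu^2/C_2-\nu C_2\ge C_2+1$, and let $E$ be either of
the functions $e^{\pm\nu v}$. Lemma~\ref{basic}(ii) gives
\begin{equation}\label{exp}
\Delta E=\big(\nu^2|\nabla v|^2\pm\nu\Delta v\big)E
\ge\big(C_2+1-\nu^2\Theta^2\big)E,
\end{equation}
and \eqref{height} gives $1/C\le E\le C$ on $\Sigma$. Therefore the
function $w=E-1$, which vanishes on $\partial\Sigma$, satisfies
\[
\Delta w\ge-\nu^2E\,\Theta^2\ge-C\Theta,\qquad
|\nabla w|^2+\Theta^2=\nu^2E^2|\nabla v|^2+\Theta^2\ge1/C.
\]
By Lemma~\ref{key}, $\pm\nu v\le E-1\le Cd$. In other words,
$|u-\phi|\le Cd$ on $\bar\Omega$, and hence
\begin{equation}\label{boundary}
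\sup_\Gamma|Du|\le C.
\end{equation}

\section{Interior gradient estimates}

Keep the function $E$, with either sign, and let $\mu$ be the maximum
of $EW=E/\Theta$ on $\Sigma$. If it is attained on $\partial\Sigma$,
then $\mu\le C$ by \eqref{boundary}. Otherwise the nonpositive function
$E-\mu\Theta$ vanishes at an interior point. There, by \eqref{exp} and
Lemma~\ref{basic}(iii),
\[
0\ge\Delta E-\mu\Delta\Theta\ge\Delta E-C_2E\ge(1-\nu^2\Theta^2)E.
\]
Thus $\Theta\ge1/\nu$ at that point, and again $\mu\le C$. Since
$|Du|\le W\le\mu/E$, we conclude that
\begin{equation}\label{gradient}
\sup_\Omega|Du|\le C.
\end{equation}

\section{Proof of Theorem \ref{main}}

What remains is the usual continuity method. In local coordinates,
$\mathcal Q[u]=a^{ij}(x,Du)u_{ij}+b(x,Du)$, where the coefficients are
smooth and $(a^{ij})$ is positive definite. We use the following
standard facts from \cite{GT}, which hold on relatively compact
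$C^{2,\alpha}$ domains of a manifold as they do in $\R^n$.

\begin{itemize}
\item[(A)] If $\mathcal Q[u_1]=\mathcal Q[u_2]$ for $C^2$ functions on
a connected open set, then $u_1-u_2$ solves a homogeneous linear
elliptic equation without zero order term. It is therefore constant if
it attains its maximum or minimum in that set \cite[Theorem 3.5]{GT}.

\item[(B)] If $L$ is a linear uniformly elliptic operator with
$C^\alpha(\bar\Omega)$ coefficients and no zero order term, then
$z\mapsto(Lz,z|_\Gamma)$ is an isomorphism from
$C^{2,\alpha}(\bar\Omega)$ onto
$C^\alpha(\bar\Omega)\times C^{2,\alpha}(\Gamma)$
\cite[Theorem 6.14]{GT}.

\item[(C)] For a solution $u\in C^{2,\alpha}(\bar\Omega)$ of
\eqref{Dir}, bounds on $|u|_{C^1}$, $|H|_{C^\alpha}$ and
$|\phi|_{C^{2,\alpha}}$ imply a bound on $|u|_{C^{2,\alpha}}$. If $H$
is smooth, then $u$ is smooth in $\Omega$
\cite[Theorems 13.7, 6.6 and 6.17]{GT}.
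\end{itemize}

Uniqueness follows from (A). For existence, suppose first that $H$ is
smooth on $\bar\Omega$. Let $I$ be the set of those $\sigma\in[0,1]$
for which \eqref{Dir}, with data $(\sigma H,\sigma\phi)$, has a
solution in $C^{2,\alpha}(\bar\Omega)$. The solution $u=0$ shows that
$0\in I$, and $I$ is open by (B) and the implicit function theorem.
Since $|\sigma H|\le h$, the estimates \eqref{height} and
\eqref{gradient} hold uniformly for $\sigma\in I$. By (C) and the
Arzel\`a--Ascoli theorem, $I$ is closed. Hence $1\in I$.

If $H$ is only Lipschitz, extend it to a Lipschitz function with values
in $[-h,h]$ on a neighborhood of $\bar\Omega$. Mollifying in charts and
patching with a partition of unity, we get smooth functions $H_j$ that
converge uniformly to $H$, with $|H_j|\le h$ and with $\sup|DH_j|$
bounded independently of $j$. By \eqref{height}, \eqref{gradient} and
(C), the corresponding solutions are bounded in
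$C^{2,\alpha}(\bar\Omega)$. A subsequence converges in
$C^2(\bar\Omega)$ to a solution $u\in C^{2,\alpha}(\bar\Omega)$ of
\eqref{Dir}.\qed

\section{Appendix: H\"older continuous mean curvature}

We prove Theorem~\ref{sharp} by means of a smooth surface that is a
graph with one vertical tangent plane. Take coordinates $(x,y,s)$ in
$\R^3$ with $Y=\partial_s$. Fix an odd integer $m\ge3$ with
$1-2/m\ge\alpha$, and consider the surface
\[
x=g(y,s):=s^m+s\,y^{m-1}.
\]
Put $r=\sqrt{y^2+s^2}$. With constants that now depend only on $m$,
\[
|g|\le2r^m,\qquad |g_y|\le Cr^{m-1},\qquad
g_s=ms^{m-1}+y^{m-1}\ge r^{m-1}/C.
\]
The map $(y,s)\mapsto(g,y)$ is a proper continuous bijection of $\R^2$,
hence a homeomorphism, and it is a local diffeomorphism away from the
origin. So the surface is the graph $s=u_0(x,y)$ of a continuous
function that is smooth away from the origin, where
$\partial_xu_0=1/g_s$ and $\partial_yu_0=-g_y/g_s$. Note that
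$u_0(x,0)=x^{1/m}$.

The mean curvature with respect to the normal in the direction of
$(-1,g_y,g_s)$ is the smooth function
\[
\mathcal H(y,s)=-\frac12\dv\frac{(g_y,g_s)}{\sqrt{1+g_y^2+g_s^2}}.
\]
For $r\le1$ its first derivatives are bounded by
$C(|\partial^3g|+|\partial^2g|^2)\le Cr^{m-3}$. The function
$H(x,y)=\mathcal H(y,u_0(x,y))$ is continuous, and
$\mathcal Q[u_0]=2H$ away from the origin. On a small punctured square
centered at the origin, the chain rule gives
\[
|H_x|\le Cr^{-2}\le C|x|^{-2/m},\qquad |H_y|\le C.
\]
Integrating along segments parallel to the axes, we find that
\[
|H(x,y)-H(x',y')|\le C\big(|x-x'|^{1-2/m}+|y-y'|\big).
\]
Thus $H$ is of class $C^\alpha$ on the square. Let $\Omega$ be a disk
in the square, centered at the origin, whose radius $\epsilon$ is so
small that $\sup_\Omega|H|<1/(2\epsilon)=\Hc$. Let
$\phi=u_0|_\Gamma$, which is smooth.

Suppose that $u\in C^2(\Omega)\cap C^0(\bar\Omega)$ solves \eqref{Dir},
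and put $z=u_0-u$. Then $z=0$ on $\Gamma$ and
\[
z(x,0)-z(0,0)=x^{1/m}+O(|x|).
\]
As $m$ is odd, $z$ is not constant and has no extremum at the origin.
It must therefore attain its maximum or its minimum in the connected
set $\Omega\setminus\{0\}$. By (A), $z$ is constant there, and by
continuity on $\bar\Omega$. This is a contradiction.\qed

\begin{thebibliography}{99}

\bibitem{Al} Y. N. Alvarez, \emph{Prescribing the curvature to Killing
graphs}, arXiv:2012.00075.

\bibitem{Ca} E. Calabi, \emph{An extension of E. Hopf's maximum
principle with an application to Riemannian geometry}, Duke Math. J.
{\bf 25} (1958), 45--56.

\bibitem{CHHL} J.-B. Casteras, E. Heinonen, I. Holopainen and J. H. de
Lira, \emph{Asymptotic Dirichlet problems in warped products},
arXiv:1801.04210.

\bibitem{DHL} M. Dajczer, P. A. Hinojosa and J. H. de Lira,
\emph{Killing graphs with prescribed mean curvature}, Calc. Var.
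Partial Differential Equations {\bf 33} (2008), 231--248;
arXiv:math/0612432.

\bibitem{DL} M. Dajczer and J. H. de Lira, \emph{Killing graphs with
prescribed mean curvature and Riemannian submersions}, Ann. Inst. H.
Poincar\'e Anal. Non Lin\'eaire {\bf 26} (2009), 763--775.

\bibitem{DLR} M. Dajczer, J. H. de Lira and J. Ripoll, \emph{An
interior gradient estimate for the mean curvature equation of Killing
graphs and applications}, arXiv:1206.2900.

\bibitem{DR} M. Dajczer and J. Ripoll, \emph{An extension of a theorem
of Serrin to graphs in warped products}, J. Geom. Anal. {\bf 15}
(2005), 193--205.

\bibitem{FR} S. Fornari and J. Ripoll, \emph{Killing fields, mean
curvature, translation maps}, Illinois J. Math. {\bf 48} (2004),
1385--1403.

\bibitem{Fr} T. Frankel, \emph{On the fundamental group of a compact
minimal submanifold}, Ann. of Math. {\bf 83} (1966), 68--73.

\bibitem{GLMM} E. S. Gama, J. H. de Lira, L. Mari and A. A. de
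Medeiros, \emph{A barrier principle at infinity for varifolds with
bounded mean curvature}, J. London Math. Soc., doi:10.1112/jlms.12514;
arXiv:2004.08946.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial
differential equations of second order}, Springer, Berlin, 2001.

\bibitem{JT} L. P. Jorge and F. Tomi, \emph{The barrier principle for
minimal submanifolds of arbitrary codimension}, Ann. Global Anal. Geom.
{\bf 24} (2003), 261--267.

\bibitem{Ka} A. Kasue, \emph{A Laplacian comparison theorem and
function theoretic properties of a complete Riemannian manifold},
Japan. J. Math. {\bf 8} (1982), 309--341.

\bibitem{Ko} N. Korevaar, \emph{An easy proof of the interior gradient
bound for solutions to the prescribed mean curvature equation}, Proc.
Sympos. Pure Math. {\bf 45}, Part 2 (1986), 81--89.

\bibitem{LN} Y. Y. Li and L. Nirenberg, \emph{Regularity of the
distance function to the boundary}, Rend. Accad. Naz. Sci. XL Mem. Mat.
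Appl. {\bf 29} (2005), 257--264.

\bibitem{Se} J. Serrin, \emph{The problem of Dirichlet for quasilinear
elliptic differential equations with many independent variables},
Philos. Trans. Roy. Soc. London Ser. A {\bf 264} (1969), 413--496.

\bibitem{Sp} J. Spruck, \emph{Interior gradient estimates and existence
theorems for constant mean curvature graphs in $M^n\times\R$}, Pure
Appl. Math. Q. {\bf 3} (2007), 785--800.

\end{thebibliography}

\end{document}
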